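# A contour-free proof of the phase transition in the 1d random field Ising model with long range interaction

Claude

*Autonomous unpublished manuscript*

*AMS Mathematics Subject Classification:* Primary 60K35, secondary 82B20, 82B44.
*Key words:* phase transition, long-range interaction, random field, FKG inequality.

**Abstract.** We give a short proof of the theorem of Cassandro, Orlandi and Picco that the Ising chain with couplings $r^{-2+\alpha}$ stays ordered at low temperature in a weak symmetric random field. The proof uses no contours and no coarse graining, and its only outside input is the FKG inequality. It yields the exponential bounds of the original theorem for every $\alpha\in(\frac12,1)$, without a large nearest neighbor coupling. The fields may be Bernoulli, gaussian or subgaussian.

## 1 Introduction

An Ising chain with ferromagnetic couplings $J(r)=r^{-2+\alpha}$ has a single Gibbs state when $\alpha<0$ [Ru], and is magnetized at low temperature when $0\le\alpha<1$. For $\alpha>0$ this is due to Dyson [Dy], who grouped the spins into dyadic blocks and compared the chain with a hierarchical model. Fröhlich & Spencer [FS] settled the case $\alpha=0$ with multiscale contours. Cassandro, Ferrari, Merola & Presutti [CFMP] gave these contours a geometric form, valid for $\alpha<\frac{\ln3}{\ln2}-1$ and large $J(1)$.

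A random field moves the threshold. Following Imry & Ma [IM], one compares the cost $L^\alpha$ of reversing $L$ consecutive spins with the possible gain $L^{1/2}$ from the field, and expects order only for $\alpha>\frac12$. Uniqueness for $\alpha\le\frac12$ was proved by Aizenman & Wehr [AW].

On the ordered side, Cassandro, Orlandi & Picco [COP] proved a phase transition for $\frac12<\alpha<\frac{\ln3}{\ln2}-1$ and large $J(1)$. They combine the energy and entropy estimates of [CFMP] with a martingale bound for each contour. Ding, Huang & Maia [DHM] reached all $\alpha\in(\frac12,1)$ with $J(1)=1$, in a theorem stated for gaussian fields and without a rate. They build a Peierls map from a multiscale balancing procedure and prove energy and entropy bounds for it. They then control the field by the method of Ding & Zhuang [DZ] and the coarse graining of [FFS].

In this paper we avoid the Peierls argument altogether. Call the two halves of a dyadic interval *discordant* if their magnetizations have opposite signs. The proof rests on three observations.

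1. A telescoping identity expresses the number of minus spins through the discordant pairs.
2. For a fixed set of pairs, weakening the couplings inside these pairs cannot raise the disorder average of $\ln Z$. Yet it lowers the energy of each configuration in which these pairs are discordant.
3. At scale $L$ in a volume $N$ there are only $2^{N/L}$ sets of pairs. By concentration, choosing the best one gains at most of order $L^{-1/2}$ per site.

The couplings at scale $L$ carry an energy of order $L^{\alpha-1}$ per site. So discordance at scale $L$ is of order at most $L^{1/2-\alpha}$, which is the Imry & Ma ratio. Each scale is treated separately, and no spin is ever flipped.

Several ingredients come from earlier work. The dyadic blocks and the comparison with weaker couplings go back to [Dy]. Concentration of partition functions followed by a union bound is used in [FFS], [COP] and [DZ], there over contours. Lemma 4.1 is an averaged first Griffiths inequality, a routine consequence of [FKG] and [H]; see [CL] for an analogue in spin glasses. Lemma 4.2 is a variant of Maurey's infimum convolution inequality for convex functions [M]. Both lemmas are proved below. What we have not found elsewhere is the way they are combined in Lemma 3.2, and its use with Lemma 2.3. Unlike contour methods, the argument depends on monotonicity and says nothing about the shape of droplets.

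## 2 Model, notations and main results

### 2.1. The model and the main results

Let $h=\{h_i\}_{i\in\mathbb Z}$ be independent random variables on $(\Omega,\mathcal B,\mathbb P)$ with $\mathbb P[h_i=\pm1]=\frac12$. The couplings are
$$J(1)\ge1,\qquad J(r)=r^{-2+\alpha}\quad (r\ge2).$$
For finite $\Lambda\subset\mathbb Z$, extend each $\sigma\in\{-1,+1\}^\Lambda$ by $+1$ outside $\Lambda$, and set
$$H^+(\sigma)=H_0^+(\sigma)-\theta\sum_{i\in\Lambda}h_i\sigma_i,\qquad H_0^+(\sigma)=\sum_{i<j}J(j-i)(1-\sigma_i\sigma_j).\tag{2.1}$$
The Gibbs measure $\mu^+_\Lambda$ is proportional to $e^{-\beta H^+}$. The measure $\mu_\Lambda^-$ is defined in the same way with $-1$ outside $\Lambda$.

We use the following result of [FKG].

**FKG inequality.** *Let $\nu$ be an Ising measure on a finite set, with nonnegative pair couplings and arbitrary external fields. If $f$ and $g$ are nondecreasing functions of the spins, then $\nu(fg)\ge\nu(f)\nu(g)$.*

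In particular, $\nu(f)$ is nondecreasing in each external field. With zero couplings the statement is Harris' inequality [H] for independent signs. As usual, it follows that $\mu^+_\Lambda(\sigma_i=-1)$ is nondecreasing in $\Lambda$, and that $\mu_\Lambda^\pm$ converge as $\Lambda\uparrow\mathbb Z$ to translation covariant extremal Gibbs measures $\mu^\pm[\omega]$; see [Bo, Chapter 7].

Throughout,
$$b=\min(\beta,\theta^{-2}).$$

**Theorem 2.1.** *Let $\alpha\in(\frac12,1)$ and $J(1)\ge1$. There are positive $\theta_0$ and $\beta_0$, depending only on $\alpha$, with the following property. If $0<\theta\le\theta_0$ and $\beta\ge\beta_0$, there is an event $\Omega_1$ such that*
$$\mathbb P[\Omega_1]\ge1-e^{-b/3600}\qquad\text{and}\qquad \mu^+(\sigma_0=-1)[\omega]<e^{-b/3600}\quad\text{for all }\omega\in\Omega_1.\tag{2.2}$$

**Remark.** The main theorem of [COP] is (2.2) for $\frac12<\alpha<\frac{\ln3}{\ln2}-1$ and large $J(1)$, with $b/3600$ replaced by $\bar b/200$, where
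$$\bar b=\min\Big(\frac{\beta\zeta}4,\frac{\zeta^2}{2^{10}\theta^2}\Big),\qquad\zeta=1-2(2^\alpha-1).$$
In that range $0<\zeta<3-2\sqrt2<\frac29$, so $\bar b/200\le b/3600$. Thus Theorem 2.1 contains that theorem, with its constants.

**Remark.** For large $b$, (2.2) and its mirror image for $\mu^-$ give $\mathbb P[\mu^+\ne\mu^-]>0$. This event is translation invariant, so by ergodicity it has probability one.

**Theorem 2.2.** *Theorem 2.1 also holds when the $h_i$ are independent, identically distributed, symmetric, and satisfy $\mathbb E[e^{sh_0}]\le e^{s^2/2}$ for all $s\in\mathbb R$.*

Any symmetric subgaussian law takes this form after rescaling $\theta$. Theorem 2.1 is proved in Sections 3 and 4. Section 5 is needed only for Theorem 2.2.

### 2.2. Block description of the spin configurations

From now on $\Lambda=\{1,\dots,N\}$ with $N=2^k$. For $0\le n\le k$ we always write
$$L=2^n,\qquad\kappa=(2L)^{\alpha-2}.$$
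Cut $\{1,\dots,2N\}$ into $N/L$ consecutive intervals of length $2L$, and split each into its left half $B$ and its right half $B'$. Let $\mathcal P_n$ be the set of these pairs $(B,B')$. Then
$$J(j-i)\ge\kappa\qquad\text{for }(B,B')\in\mathcal P_n,\ i\in B,\ j\in B'.\tag{2.3}$$

Put $M_B=\sum_{i\in B}\sigma_i$ and $\eta_i=(1-\sigma_i)/2$. The number of minus spins, the set of discordant pairs, and their total weight are
$$X=\sum_{i\in\Lambda}\eta_i,\qquad S_n=\{(B,B')\in\mathcal P_n:M_BM_{B'}<0\},\qquad W_n=\sum_{(B,B')\in S_n}|M_BM_{B'}|.$$
We write $(x)_\pm=\max(\pm x,0)$.

**Lemma 2.3.** *For every configuration,*
$$|S_n|\le\frac{2X}L\qquad\text{and}\qquad\sqrt X\le\sum_{n=0}^k\sqrt{\frac{2W_n}L}.\tag{2.4}$$

*Proof.* In a discordant pair, one block contains more than $L/2$ minus spins. This gives the first bound.

The quantity
$$(M_B)_-+(M_{B'})_--(M_{B\cup B'})_-$$
equals $\min(|M_B|,|M_{B'}|)$ if the pair is discordant, and $0$ otherwise. Its sum over all pairs of all levels telescopes to $\sum_i(\sigma_i)_--(M_{\{1,\dots,2N\}})_-$. This equals $X$, since the last $N$ spins are $+1$ and so $M_{\{1,\dots,2N\}}\ge0$. Using $\min(x,y)\le\sqrt{xy}$, Cauchy–Schwarz and the first bound,
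$$X=\sum_{n=0}^k\ \sum_{(B,B')\in S_n}\min(|M_B|,|M_{B'}|)\le\sum_{n=0}^k\sqrt{|S_n|W_n}\le\sqrt X\,\sum_{n=0}^k\sqrt{\frac{2W_n}L}.\qquad\blacksquare$$

## 3 Proof of Theorem 2.1

The theorem follows from the next proposition by Markov's inequality.

**Proposition 3.1.** *Let $\alpha\in(\frac12,1)$. There is $\theta_0(\alpha)>0$ such that for $0<\theta\le\theta_0$ and $\beta\ge1800$,*
$$\mathbb E\big[\mu^+(\sigma_0=-1)\big]\le e^{-b/1800}.$$

*Proof.* Set $\gamma=b/1800$, and take $\theta_0^{-2}\ge1800$ so that $\gamma\ge1$. Write $\langle f\rangle=\mathbb E[\mu_\Lambda^+(f)]$. It suffices to prove
$$\langle X\rangle\le Ne^{-\gamma}\qquad\text{for all large }N=2^k.\tag{3.1}$$
Indeed, monotonicity in the volume and translation invariance of $\mathbb P$ give
$$\langle X\rangle\ge(N-2r)\,\mathbb E\big[\mu^+_{[-r,r]}(\sigma_0=-1)\big],$$
and one lets first $N$ and then $r$ tend to infinity.

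By Lemma 2.3 and the triangle inequality in $L^2(\langle\cdot\rangle)$,
$$1\le\sum_{n=0}^k\sqrt{\varepsilon_n},\qquad\text{where}\quad\varepsilon_n=\frac{2\langle W_n\rangle}{L\langle X\rangle}.\tag{3.2}$$
We bound $\varepsilon_n$ with the following lemma, proved in Section 4.

**Lemma 3.2.** *Let the $h_i$ be independent, symmetric and integrable. Let $0\le n\le k$, $0<u\le\beta$ and $\gamma\ge0$, and put*
$$T=\sum_{i\in\Lambda}t_i\eta_i,\qquad t_i=4\min\big(u\theta^2h_i^2,\ \theta|h_i|\big).$$
*Then*
$$\kappa\langle W_n\rangle\le\langle T\rangle+\frac\gamma u\langle|S_n|\rangle+\frac N{uL}e^{-\gamma}.\tag{3.3}$$

Suppose that $\langle X\rangle>Ne^{-\gamma}$. By (2.4) and $\gamma\ge1$, the last two terms of (3.3) add up to at most $3\gamma\langle X\rangle/(uL)$. Also $2/(\kappa L)=2^{3-\alpha}L^{1-\alpha}\le6L^{1-\alpha}$ and $18\gamma=b/100$. Hence
$$\varepsilon_n\le6L^{1-\alpha}\frac{\langle T\rangle}{\langle X\rangle}+\frac{b}{100\,u}L^{-\alpha}.\tag{3.4}$$
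For Bernoulli fields $T=4\min(u\theta^2,\theta)X$. The choices $u=b$ and $u=bL^{-1/2}$ give, respectively,
$$\varepsilon_n\le24\,\theta L^{1/2}+\frac{L^{-1/2}}{100}\qquad\text{and}\qquad\varepsilon_n\le25\,L^{1/2-\alpha}.$$
Using the first bound for $n\le n_0$ and the second for $n>n_0$,
$$\sum_{n=0}^k\sqrt{\varepsilon_n}\le\frac1{10}\sum_{n\ge0}2^{-n/4}+5\sum_{n>n_0}2^{-n(2\alpha-1)/4}+5\sqrt\theta\sum_{n\le n_0}2^{n/4}.$$
The first term is less than $\frac23$. Since $\alpha>\frac12$, we can fix $n_0(\alpha)$ so that the second is less than $\frac16$. We then fix $\theta_0(\alpha)$ so that the third is less than $\frac16$. This contradicts (3.2), so (3.1) holds. $\blacksquare$

## 4 Probabilistic estimates

In this section we condition on the absolute values $|h_i|$, which changes nothing in the Bernoulli case. Thus $\mathbb E$ averages over independent fair signs, and the $t_i$ are constants. The general case of (3.3) follows by integrating over the $|h_i|$.

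For a function $U$ of the spins, define
$$F(U)=\frac1\beta\ln\sum_\sigma\exp\Big\{\beta\Big(U(\sigma)-H_0^+(\sigma)-2\theta\sum_{i\in\Lambda}h_i\eta_i\Big)\Big\}.$$
Since $H_0^++2\theta\sum_ih_i\eta_i$ differs from $H^+$ by a term independent of $\sigma$, Jensen's inequality gives
$$F(U)-F(0)=\frac1\beta\ln\mu_\Lambda^+(e^{\beta U})\ge\mu_\Lambda^+(U).\tag{4.1}$$
For a fixed set $S\subset\mathcal P_n$, let
$$U_S=-\kappa\sum_{(B,B')\in S}M_BM_{B'}.$$

**Lemma 4.1.** *For every $S\subset\mathcal P_n$, $\ \mathbb E[F(U_S)]\le\mathbb E[F(0)]$.*

*Proof.* Let $\nu$ be the Gibbs measure of $H^+-U_S$. It is obtained from $\mu_\Lambda^+$ by subtracting $\kappa$ from the couplings between $B$ and $B'$, for each $(B,B')\in S$. By (2.3), all couplings remain nonnegative. So $\nu$ is a ferromagnet with external fields $\theta h_i+g_i$, where the $g_i\ge0$ come from the boundary condition and do not depend on $h$.

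By FKG, each $\nu(M_B)$ is nondecreasing in $h$. Moreover $\mathbb E[\nu(\sigma_i)]\ge0$. This is trivial for $i\notin\Lambda$. For $i\in\Lambda$, replacing $g$ by $0$ can only lower $\nu(\sigma_i)$, and turns it into an odd function of $h$. Applying FKG to the spins and then Harris' inequality to the fields,
$$\mathbb E[\nu(M_BM_{B'})]\ge\mathbb E[\nu(M_B)\,\nu(M_{B'})]\ge\mathbb E[\nu(M_B)]\ \mathbb E[\nu(M_{B'})]\ge0.$$
Hence $\mathbb E[\nu(U_S)]\le0$. To conclude, note that Jensen's inequality gives
$$F(0)-F(U_S)=\frac1\beta\ln\nu(e^{-\beta U_S})\ge-\nu(U_S).\qquad\blacksquare$$

The next lemma says that the penalty $T$ on the minus spins absorbs the upward fluctuations of $F$.

**Lemma 4.2.** *If $U$ does not depend on $h$, then $\ \mathbb E\big[e^{uF(U-T)}\big]\le e^{u\,\mathbb E[F(U)]}$.*

*Proof.* We begin with one variable. Let $\varphi$ be convex and differentiable with $0\le\varphi'\le1$. Let $y=\pm a$ with equal probabilities, where $a\ge0$, and let $t=\min(ua^2,2a)$. We claim that
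$$\mathbb E\big[e^{u\varphi(y-t)}\big]\le e^{u\,\mathbb E[\varphi(y)]}.\tag{4.2}$$
Put $s=\varphi'(a-t)\in[0,1]$ and $\delta=\frac12[\varphi(a-t)-\varphi(-a-t)]$. Convexity and monotonicity give
$$0\le\delta\le as,\qquad\varphi(a-t)\le\varphi(a)-st,\qquad\varphi(-a-t)\le\varphi(-a).$$
Since $\ln\cosh x\le\min(x^2/2,x)$ for $x\ge0$, we have $\ln\cosh(u\delta)\le ust/2$. Therefore
$$\ln\mathbb E\big[e^{u\varphi(y-t)}\big]=u\,\mathbb E[\varphi(y-t)]+\ln\cosh(u\delta)\le u\,\mathbb E[\varphi(y)]-\frac{ust}2+\frac{ust}2,$$
which is (4.2).

Now regard $F(U)$ as a function $\Phi(y_1,\dots,y_N)$ of $y_i=-2\theta h_i$. It is smooth and convex, and $\partial_i\Phi\in[0,1]$ because $\partial_i\Phi$ is a Gibbs average of $\eta_i$. Also $F(U-T)=\Phi(y_1-t_1,\dots,y_N-t_N)$, and $t_i=\min(ua_i^2,2a_i)$ with $a_i=|y_i|$. Define
$$\Phi_j=\mathbb E\big[\Phi(y_1-t_1,\dots,y_j-t_j,y_{j+1},\dots,y_N)\,\big|\,y_1,\dots,y_j\big].$$
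For fixed $y_1,\dots,y_{j-1}$ we have $\Phi_j=\varphi(y_j-t_j)$ and $\Phi_{j-1}=\mathbb E_{y_j}[\varphi(y_j)]$, with $\varphi$ as in (4.2). So $\mathbb E[e^{u\Phi_j}]\le\mathbb E[e^{u\Phi_{j-1}}]$ for each $j$. Since $\Phi_N=F(U-T)$ and $\Phi_0=\mathbb E[F(U)]$, the lemma follows. $\blacksquare$

**Proof of Lemma 3.2.** Let
$$V=\kappa W_n-T-\frac\gamma u|S_n|.$$
At each configuration $\sigma$, the function $V$ coincides with $U_S-T-\frac\gamma u|S|$ for the particular set $S=S_n(\sigma)$. Hence
$$e^{\beta F(V)}\le\sum_{S\subset\mathcal P_n}e^{-\beta\gamma|S|/u}\,e^{\beta F(U_S-T)}.$$
Raise both sides to the power $u/\beta\le1$, which is subadditive, and take expectations. By Jensen's inequality and Lemmas 4.2 and 4.1,
$$e^{u\,\mathbb E[F(V)]}\le\mathbb E\big[e^{uF(V)}\big]\le\sum_{S\subset\mathcal P_n}e^{-\gamma|S|}\,e^{u\,\mathbb E[F(U_S)]}\le(1+e^{-\gamma})^{N/L}\,e^{u\,\mathbb E[F(0)]}.$$
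Together with (4.1) this gives
$$\langle V\rangle\le\mathbb E[F(V)]-\mathbb E[F(0)]\le\frac N{uL}e^{-\gamma},$$
which is (3.3). $\blacksquare$

This completes the proof of Theorem 2.1.

## 5 Gaussian and subgaussian fields

Let the fields be as in Theorem 2.2. The argument of Section 3 is unchanged up to (3.4). Since the fields may now be unbounded, the small scales need a separate estimate. It comes from the Haar expansion of the field. Let $D$ be the number of $i\in\Lambda$ with $\sigma_i\ne\sigma_{i+1}$.

**Lemma 5.1.** *If $b\ge1$ and $N\ge e^b$, then $\langle D\rangle\le34\,Ne^{-b/64}$.*

*Proof.* Write $h_B=\sum_{i\in B}h_i$, let $\bar\eta_B$ be the mean of $\eta$ over $B$, and let $I=\{1,\dots,2N\}$. For every pair,
$$h_B\bar\eta_B+h_{B'}\bar\eta_{B'}-h_{B\cup B'}\bar\eta_{B\cup B'}=\tfrac12(h_B-h_{B'})(\bar\eta_B-\bar\eta_{B'}).$$
Summing over the pairs of all levels,
$$\sum_{i\in\Lambda}h_i\eta_i=h_I\bar\eta_I+\frac12\sum_{n=0}^k\sum_{\mathcal P_n}(h_B-h_{B'})(\bar\eta_B-\bar\eta_{B'}).$$
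Any two sites of $I$ lie in opposite blocks of exactly one pair, and $1-\sigma_i\sigma_j=2|\eta_i-\eta_j|$. So (2.3) and $2\kappa L^2\ge L^\alpha/2$ give
$$H_0^+\ge\sum_{n=0}^k\sum_{\mathcal P_n}\frac{L^\alpha}2|\bar\eta_B-\bar\eta_{B'}|.$$
Comparing the last two displays, we get for every $\sigma$
$$-2\theta\sum_{i\in\Lambda}h_i\eta_i\le\frac12H_0^++R,\qquad R=2\theta|h_I|+\sum_{n=0}^k\sum_{\mathcal P_n}\Big(\theta|h_B-h_{B'}|-\frac{L^\alpha}4\Big)_+.$$
Also $H_0^+\ge2D$, and the all plus configuration shows that $F(0)\ge0$. By (4.1),
$$\tfrac12\mu_\Lambda^+(D)\le F(D/2)\le R+\frac1\beta\ln\sum_\sigma e^{-\beta D/2}=R+\frac N\beta\ln(1+e^{-\beta/2})\le R+Ne^{-b/2}.$$
It remains to bound $\mathbb E[R]$. Integrating the tail bound $\mathbb P[\theta|h_B-h_{B'}|>x]\le2e^{-x^2/(4\theta^2L)}$ over $x\ge L^\alpha/4$, we see that each pair contributes at most
$$2\theta\sqrt{\pi L}\;e^{-L^{2\alpha-1}/(64\theta^2)}\le2\sqrt{\pi L}\;e^{-b/64}.$$
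There are $N/L$ pairs at level $n$, and $\mathbb E|h_I|\le\sqrt{2N}$. Hence $\mathbb E[R]\le3\sqrt N+13Ne^{-b/64}$. As $\sqrt N\le Ne^{-b/2}$, the lemma follows. $\blacksquare$

**Proof of Theorem 2.2.** It again suffices to prove (3.1). Let $\gamma=b/1800\ge1$ and $N\ge e^b$, and suppose that $\langle X\rangle>Ne^{-\gamma}$.

Each discordant pair contains two neighboring spins of opposite sign, so $W_n\le L^2D$. By Lemma 5.1,
$$\varepsilon_n\le68\,L\,e^{\gamma-b/64}\le68\,L\,e^{-b/100}.\tag{5.1}$$
Next, the bound $\mathbb P[h_i^2>x]\le2e^{-x/2}$ gives
$$\langle h_i^2\eta_i\rangle\le2\gamma\langle\eta_i\rangle+\mathbb E[(h_i^2-2\gamma)_+]\le2\gamma\langle\eta_i\rangle+4e^{-\gamma}.$$
Summing over $i\in\Lambda$ yields $\langle T\rangle\le24\gamma u\theta^2\langle X\rangle$. Then (3.4) with $u=bL^{-1/2}$ gives
$$\varepsilon_n\le\big(144\gamma+\tfrac1{100}\big)L^{1/2-\alpha}\le b\,L^{1/2-\alpha}.\tag{5.2}$$
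Using (5.1) for $L\le e^{b/200}$ and (5.2) for larger $L$, we obtain
$$\sum_{n=0}^k\sqrt{\varepsilon_n}\le C\Big(e^{-b/400}+\sqrt b\;e^{-(2\alpha-1)b/800}\Big),$$
where $C$ depends only on $\alpha$. The right side is less than $1$ once $b$ exceeds a constant depending only on $\alpha$. This contradicts (3.2). $\blacksquare$
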